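\documentclass{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\KK}{\mathscr{K}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[A short proof of $\Gamma$-convergence]{A short proof of the $\Gamma$-convergence\\ of nonlocal phase transition energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Savin and Valdinoci on the $\Gamma$-limit of
$$\eps^{2s}\|u\|_{H^s(\Omega)}^2+\int_\Omega W(u)\,dx,\qquad s\in(0,1),$$
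including compactness and the convergence of minimizers.

When $s\in[1/2,1)$, the sharp lower bound is obtained by integrating an inequality between characteristic functions against a test function, and the upper bound by averaging over the levels of a smooth function. No blow-up, slicing, rearrangement or optimal profile is needed.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the gradient theory of phase transitions, a double-well potential favors two pure phases and a small Dirichlet term penalizes the passage from one to the other. By the theorem of Modica and Mortola~\cite{MM}, the rescaled energy $\Gamma$-converges to a multiple of the area of the interface.

Savin and Valdinoci~\cite{SV} replaced the Dirichlet term with the $H^s$ seminorm. They proved that the limit is the nonlocal area of~\cite{CRS} when $s<1/2$, and the classical perimeter when $s\ge1/2$. The second case is the difficult one. The aim of this note is to prove their results, for all $s\in(0,1)$, by direct computations with level sets.

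We first fix the setting. Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $\CC\Omega$ be its complement. Let $X$ be the set of measurable functions $u:\R^n\to[-1,1]$, with the convergence of $L^1_{\rm loc}(\R^n)$. The potential $W:[-1,1]\to[0,\infty)$ is Lipschitz and vanishes exactly at $\pm1$. (The further conditions on $W$ in~\cite{SV} will not be needed.) For an open set $U$, put $Q_U:=(\R^n\times\R^n)\setminus(\CC U\times\CC U)$ and
$$\KK(u,U):=\frac12\iint_{Q_U}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy.$$
The rescaled energy of~\cite{SV} is
$$\FF_\eps(u,U):=\lambda_\eps\Big(\KK(u,U)+\eps^{-2s}\int_UW(u)\,dx\Big),\qquad
\lambda_\eps:=\begin{cases}1&\text{if }s<1/2,\\ |\log\eps|^{-1}&\text{if }s=1/2,\\ \eps^{2s-1}&\text{if }s>1/2.\end{cases}$$

\begin{defn}\label{D}
A function $u\in X$ minimizes $\FF_\eps$ in $\Omega$ if, for each open $U\subset\subset\Omega$, the energy $\FF_\eps(u,U)$ is finite and does not exceed $\FF_\eps(v,U)$ for any $v\in X$ with $v=u$ in $\CC U$.
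\end{defn}

If $u=\chi_E-\chi_{\CC E}$ in $\Omega$ for some set $E$, the limit energy is
$$\FF(u,\Omega):=\begin{cases}\KK(u,\Omega)&\text{if }s<1/2,\\ c_\star\Per(E,\Omega)&\text{if }s\ge1/2.\end{cases}$$
For all other $u\in X$ we set $\FF(u,\Omega):=+\infty$. The constant $c_\star=c_\star(n,s,W)>0$ is given in~\eqref{cstar}. At the end of the paper we check that it is the constant of~\cite{SV}.

The following are Theorems~1.2 and~1.3 of~\cite{SV}.

\begin{thm}\label{T1}
Let $s\in(0,1)$ and $u\in X$.
\begin{itemize}
\item[(i)] If $u_\eps\to u$ in $X$, then $\displaystyle\liminf_{\eps\to0^+}\FF_\eps(u_\eps,\Omega)\ge\FF(u,\Omega)$.
\item[(ii)] If $\Omega$ has Lipschitz boundary, there are $u_\eps\to u$ in $X$ with
$$\limsup_{\eps\to0^+}\FF_\eps(u_\eps,\Omega)\le\FF(u,\Omega).$$
\end{itemize}
\end{thm}

\begin{thm}\label{T2}
Let $u_\eps\in X$, with $\FF_\eps(u_\eps,\Omega)$ bounded along a sequence $\eps\to0^+$. Then a subsequence converges in $L^1(\Omega)$ to a function $u_*=\chi_E-\chi_{\CC E}$. If, in addition, $u_\eps$ minimizes $\FF_\eps$ in $\Omega$, the following holds along this subsequence.
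\begin{itemize}
\item[(i)] Let $s<1/2$, let $u_\eps$ converge weakly to $u_o$ in $\CC\Omega$, and set $u_*:=u_o$ in $\CC\Omega$. Then $\FF(u_*,\Omega)\le\FF(v,\Omega)$ for every $v\in X$ that agrees with $u_*$ outside a compact subset of $\Omega$. The inequality holds for all $v\in X$ with $v=u_o$ in $\CC\Omega$ if $\Omega$ is Lipschitz, or if $u_\eps$ has the property in Definition~\ref{D} also for $U=\Omega$.
\item[(ii)] Let $s\ge1/2$. Then $\Per(E,\Omega)\le\Per(G,\Omega)$ whenever $E\triangle G\subset\subset\Omega$. Moreover, for each open $V\subset\subset\Omega$,
$$\limsup_{\eps\to0^+}\FF_\eps(u_\eps,V)\le c_\star\Per(E,\overline V),$$
where $\Per(E,\overline V):=|D\chi_E|(\overline V)$.
\end{itemize}
\end{thm}

In (i) we have spelled out the class of competitors, which in~\cite{SV} is handled by a reduction to smooth $\Omega$.

Let us recall the earlier proofs for $s\ge1/2$. The one in~\cite{SV} uses a geometric inequality from~\cite{SVd}, the existence, minimality and energy asymptotics of the one-dimensional profile from~\cite{PSV}, an interpolation across two nested families of shells, and a blow-up on the reduced boundary. For the energy restricted to $\Omega\times\Omega$ there are other approaches. The case $n=1$ is treated in~\cite{ABS,PV}. For $s=1/2$, Heilmann~\cite{H} gave a simplified, self-contained proof, through interaction estimates on cylinders and a blow-up. For $s>1/2$, Caldwell~\cite{C} derived the lower bound from the theory of Alberti and Bellettini~\cite{AB1,AB2} by truncating the kernel, and adapted the interpolation of~\cite{SV} for the upper bound. Higher-order energies are studied in~\cite{BP}, by slicing and a cell formula.

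Our lower bound comes from the estimate
\begin{equation}\label{key}
\int_\Omega\varphi\,d\mu\ \ge\ c_\star\left|\int_E\nabla\varphi\,dx\right|\qquad\text{for all }\varphi\in C_c^\infty(\Omega),\ \varphi\ge0,
\end{equation}
where $\mu$ is the limit of the energy densities. We prove it, with the sharp constant, for an arbitrary $\varphi$, so there is no need to reduce to a flat interface. For the upper bound we place a transition layer along each level set of a smooth function and compute the mean energy, which requires only a Taylor expansion. Thus Theorem~\ref{T1} needs no interpolation between functions and no geometry of hypersurfaces. An interpolation appears only in Theorem~\ref{T2}(ii), where it reduces to one algebraic identity.

Several ingredients are borrowed. The decomposition of the energy into pairs of levels, and the description of a monotone profile by its inverse, go back to~\cite{AB1}. Lower bounds for the interaction of two sets separated by a small gap are central in~\cite{ABS,SVd,H}. The compactness argument by mollification is in the manner of~\cite{AB2}. Moving difference quotients onto a test function is a familiar device, used for instance for thresholding energies, see~\cite{LO}. Choosing a good level by averaging is customary for energies with a coarea formula, see~\cite{CGL}, and averaging over cutoffs is due to De Giorgi~\cite{DG}.

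Besides basic real analysis, we use two standard facts.
\begin{itemize}
\item[(A)] If $B$ is a ball, bounded subsets of $W^{1,1}(B)$ and of $H^s(B)$ are precompact in $L^1(B)$ (for $H^s$, see~\cite[Theorem~7.1]{DPV}).
\item[(B)] If $\Omega$ is bounded and Lipschitz and $u\in BV(\Omega)$, there are $f_k\in C_c^\infty(\R^n)$ with $f_k\to u$ in $L^1(\Omega)$ and $\int_\Omega|\nabla f_k|\to|Du|(\Omega)$. This is~\cite[Theorem~1.17]{G} combined with the density of $C_c^\infty(\R^n)|_\Omega$ in $W^{1,1}(\Omega)$.
\end{itemize}

Section~\ref{S2} deals with $s<1/2$. For $s\ge1/2$, compactness is proved in Section~\ref{S3} and the remaining claims in Section~\ref{S4}.

As for notation, we write
$$\widehat u(x,y):=u(x)-u(y).$$
The symbol $[P]$ equals $1$ if the statement $P$ is true and $0$ otherwise, and $\omega_{n-1}$ is the volume of the unit ball of $\R^{n-1}$. Constants $C,c>0$ never depend on $\eps$, which is always taken small. We will use repeatedly that a bound on $\FF_\eps(u_\eps,\Omega)$ gives $\int_\Omega W(u_\eps)\to0$, and hence
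\begin{equation}\label{wells}
|u_\eps|\to1\quad\text{in }L^1(\Omega).
\end{equation}

\section{Proof of the main results for $s\in(0,1/2)$}\label{S2}

\begin{proof}[Proof of Theorem~\ref{T1}]
We argue as in~\cite{SV}. In (i), we may pass to a sequence that realizes the lower limit, has bounded energy and converges almost everywhere. Then $|u|=1$ in $\Omega$ by~\eqref{wells}, and Fatou's lemma applied to $\KK$ gives the claim. In (ii), take $u_\eps:=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The functions $u_\eps$ are bounded in $H^s(B)$ for each ball $B\subset\Omega$. Since $|u_\eps|\le1$, compactness in $L^1(\Omega)$ follows from (A) and a diagonal argument, and $|u_*|=1$ in $\Omega$ by~\eqref{wells}.

To prove (i), let $H$ be the space $L^2(Q_\Omega)$ with weight $\frac12|x-y|^{-n-2s}$, so that $\KK(u,\Omega)=\|\widehat u\|_H^2$. The functions $\widehat u_\eps$ are bounded in $H$ and converge to $\widehat u_*$ weakly-$*$ in $L^\infty$. Hence they converge weakly in $H$.

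Let $v\in X$ satisfy $\FF(v,\Omega)<\infty$ and $v=u_o$ in $\CC\Omega$. Then $d:=v-u_*$ takes values in $\{0,\pm2\}$, and $\widehat d\in H$. Suppose first that $d=0$ outside an open set $U$ for which the property in Definition~\ref{D} holds. Let $v_\eps$ be the truncation of $u_\eps+d$ to $[-1,1]$. It equals $u_\eps$ where $d=0$, and $\pm1$ elsewhere. Therefore $W(v_\eps)\le W(u_\eps)$, and minimality gives
$$\|\widehat u_\eps\|_H^2\le\|\widehat v_\eps\|_H^2\le\|\widehat u_\eps+\widehat d\,\|_H^2 .$$
We cancel $\|\widehat u_\eps\|_H^2$ and let $\eps\to0^+$, obtaining
\begin{equation}\label{lin}
0\le\|\widehat d\,\|_H^2+2\langle\widehat u_*,\widehat d\,\rangle_H=\FF(v,\Omega)-\FF(u_*,\Omega).
\end{equation}

It remains to remove the restriction on $d$ when $\Omega$ is Lipschitz (compare~\cite{L}). Let $U_t:=\{x\in\Omega:\dist(x,\partial\Omega)>t\}$ and $S_t:=U_t\times(\Omega\setminus U_t)$. Since $|\Omega\setminus U_r|\le Cr$,
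$$\frac1r\int_0^r\iint_{S_t}\frac{dx\,dy}{|x-y|^{n+2s}}\,dt\le\frac1r\int_{\Omega\setminus U_r}\int_{\R^n}\frac{\min\{r,|x-y|\}}{|x-y|^{n+2s}}\,dx\,dy\le Cr^{1-2s}.$$
So the weighted measure of $S_{t_k}$ tends to $0$ for some $t_k\to0^+$. Put $d_k:=d\chi_{U_{t_k}}$. Then $\widehat d_k\to\widehat d$ pointwise and $|\widehat d_k|\le4$. Also, $|\widehat d_k|\le|\widehat d\,|$ outside $S_{t_k}$ and its mirror image. Hence $\widehat d_k\to\widehat d$ in $H$, and~\eqref{lin} passes from $d_k$ to $d$.
\end{proof}

\section{Compactness in the range $s\in[1/2,1)$}\label{S3}

\begin{prop}\label{comp}
If $\FF_\eps(u_\eps,\Omega)\le C$ along a sequence $\eps\to0^+$, then a subsequence of $u_\eps$ converges in $L^1(\Omega)$ to a function with values $\pm1$.
\end{prop}

\begin{proof}
Let $\sigma_\eps:=1$ where $u_\eps>0$ and $\sigma_\eps:=-1$ elsewhere. By~\eqref{wells}, it is enough to show that $\sigma_\eps$ is precompact in $L^1(B)$ for each ball $B\subset\subset\Omega$. For $r<r_0:=\dist(B,\partial\Omega)$, let
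$$A_\eps(r):=r^{-n}\int_{B_r}\int_B|u_\eps(x+h)-u_\eps(x)|^2\,dx\,dh.$$
We claim that there are radii $r=r_\eps\to0$ such that
\begin{equation}\label{scale}
A_\eps(r)+\int_\Omega W(u_\eps)\,dx\le Cr.
\end{equation}
If $s>1/2$, take $r=\eps$ and use $A_\eps(r)\le2r^{2s}\KK(u_\eps,\Omega)$. If $s=1/2$, Fubini's theorem gives
$$\int_0^{r_0}\frac{A_\eps(r)}{r}\,\frac{dr}r\le C\,\KK(u_\eps,\Omega)\le C|\log\eps|.$$
Thus $A_\eps(r)\le Cr$ for some $r\in(\eps^{1/2},\eps^{1/4})$, and $\int_\Omega W(u_\eps)\le C\eps|\log\eps|\le Cr$. This proves~\eqref{scale}.

If $\sigma_\eps(x+h)\ne\sigma_\eps(x)$, then either $|u_\eps(x+h)-u_\eps(x)|\ge1/2$ or $|u_\eps(x)|\le1/2$. Hence
$$|\sigma_\eps(x+h)-\sigma_\eps(x)|\le C\big(|u_\eps(x+h)-u_\eps(x)|^2+W(u_\eps(x))\big).$$
Let $\rho_r$ be a standard mollifier supported in $B_r$. Since $\int\rho_r=1$ and $\int\nabla\rho_r=0$, we deduce from~\eqref{scale} that
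\begin{multline*}
\|\rho_r*\sigma_\eps-\sigma_\eps\|_{L^1(B)}+r\|\nabla(\rho_r*\sigma_\eps)\|_{L^1(B)}\\
\le Cr^{-n}\int_{B_r}\int_B|\sigma_\eps(x+h)-\sigma_\eps(x)|\,dx\,dh\le Cr.
\end{multline*}
The conclusion follows from (A).
\end{proof}

\section{The limit energy in the range $s\in[1/2,1)$}\label{S4}

Let $\Delta:=\{(a,b):-1<a<b<1\}$, a triangle of area $2$. For $(a,b)\in\Delta$ and $p,q\in[-1,1]$, define
$$I_{a,b}(p,q):=[\,p\le a,\ q>b\,]+[\,q\le a,\ p>b\,].$$
As a function of $(a,b)$, this is the characteristic function of a right triangle with legs of length $|p-q|$. Therefore
\begin{equation}\label{cake}
\frac12|p-q|^2=\int_\Delta I_{a,b}(p,q)\,da\,db.
\end{equation}

When $s>1/2$, the number $\kappa:=\int_{\R^n}(|z_n|-1)_+|z|^{-n-2s}\,dz$ is finite. By rotation and scaling, for $\xi\in\R^n$ and $\ell\ge0$, not both zero,
\begin{equation}\label{kappa}
\int_{\R^n}\frac{(|z\cdot\xi|-\ell)_+}{|z|^{n+2s}}\,dz=\kappa\,|\xi|^{2s}\ell^{1-2s},
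\end{equation}
with $0^{1-2s}:=+\infty$. For a nondecreasing $g:(-1,1)\to\R$, to be thought of as the inverse of a transition profile, we set
$$\Phi(g):=\kappa\int_\Delta\big(g(b)-g(a)\big)^{1-2s}\,da\,db+\int_{(-1,1)}W\,dg.$$

When $s=1/2$, the substitution $h=\eps^\tau\theta$, with $\theta\in S^{n-1}$, takes the place of scaling. We have
\begin{equation}\label{log}
\lambda_\eps\frac{dh}{|h|^{n+1}}=\frac{d\tau\,d\theta}{|h|},\qquad\quad
\int_\Delta\int_0^1\int_{S^{n-1}}|\theta\cdot\xi|\,d\theta\,d\tau\,da\,db=4\omega_{n-1}|\xi|.
\end{equation}

We define
\begin{equation}\label{cstar}
c_\star:=4\omega_{n-1}\quad\text{if }s=1/2,\qquad\quad c_\star:=\inf_g\Phi(g)\quad\text{if }s>1/2.
\end{equation}
The infimum is finite, as $g(a)=a$ shows. It is positive, since $\Phi(g)\ge c(\ell^{1-2s}+\ell)\ge c$ with $\ell:=g(1/2)-g(-1/2)$.

\subsection{The estimate from below}

The next result implies Theorem~\ref{T1}(i).

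\begin{prop}\label{lower}
If $u_\eps\to u$ in $L^1(\Omega)$, then $\liminf_{\eps\to0^+}\FF_\eps(u_\eps,\Omega)\ge\FF(u,\Omega)$.
\end{prop}

\begin{proof}
We may pass to a sequence along which $\FF_\eps(u_\eps,\Omega)$ tends to its lower limit $L$, and assume $L<\infty$. By~\eqref{wells}, $u=\chi_E-\chi_{\CC E}$ in $\Omega$ for some $E\subset\Omega$. The measures
$$\mu_\eps:=\lambda_\eps\left(\frac12\int_\Omega\frac{|u_\eps(x)-u_\eps(y)|^2}{|x-y|^{n+2s}}\,dy+\eps^{-2s}W(u_\eps(x))\right)dx$$
on $\Omega$ have mass at most $\FF_\eps(u_\eps,\Omega)$. Along a subsequence they converge weakly-$*$ to a measure $\mu$ with $\mu(\Omega)\le L$.

It suffices to prove~\eqref{key}. Indeed, \eqref{key} says that the distribution $\mu-c_\star\,e\cdot D\chi_E$ is nonnegative for each unit vector $e$. So $D\chi_E$ is a Radon measure, and $c_\star|D\chi_E(A)|\le\mu(A)$ for each Borel set $A\subset\subset\Omega$. Summing over disjoint sets $A$ gives $c_\star\Per(E,\Omega)\le\mu(\Omega)\le L$.

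Fix then $0\le\varphi\in C_c^\infty(\Omega)$ and put $N:=-\int_E\nabla\varphi\,dx$. We may assume $N\ne0$. For $(a,b)\in\Delta$ and $|h|<r_0:=\dist(\operatorname{supp}\varphi,\partial\Omega)$, let
\begin{align*}
M_\eps(a,b,h)&:=\int_\Omega\varphi(x)\,I_{a,b}\big(u_\eps(x),u_\eps(x+h)\big)\,dx,\\
G_\eps(a,b)&:=\int_\Omega\varphi(x)\,[\,a<u_\eps(x)\le b\,]\,dx.
\end{align*}
By~\eqref{cake},
\begin{equation}\label{split}
\int_\Omega\varphi\,d\mu_\eps\ge\lambda_\eps\int_\Delta\int_{|h|<r_0}\frac{M_\eps(a,b,h)}{|h|^{n+2s}}\,dh\,da\,db+\lambda_\eps\eps^{-2s}\int_\Omega\varphi\,W(u_\eps)\,dx.
\end{equation}

The main observation is that
\begin{equation}\label{point}
\begin{split}
I_{a,b}(p,q)+[\,a<p\le b\,]&\ge[\,q>b\,]-[\,p>b\,],\\
I_{a,b}(p,q)+[\,a<p\le b\,]&\ge[\,p>a\,]-[\,q>a\,].
\end{split}
\end{equation}
For the first line, if $q>b\ge p$, then either $p\le a$ or $a<p\le b$. For the second, if $q\le a<p$, then either $p>b$ or $a<p\le b$. In all other cases the right-hand sides are nonpositive.

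For each fixed level $l\in(-1,1)$, the sets $\Omega\cap\{u_\eps>l\}$ converge to $E$ in measure. Hence, as $\eps$ and $h$ tend to $0$, at any relative rate,
\begin{multline*}
\int_\Omega\varphi(x)\big([\,u_\eps(x+h)>l\,]-[\,u_\eps(x)>l\,]\big)\,dx\\
=\int_{\Omega\cap\{u_\eps>l\}}\big(\varphi(x-h)-\varphi(x)\big)\,dx=h\cdot N+o(|h|).
\end{multline*}
We take $p=u_\eps(x)$ and $q=u_\eps(x+h)$ in~\eqref{point} and integrate against $\varphi$. This gives, for each fixed $(a,b)\in\Delta$,
\begin{equation}\label{main}
M_\eps(a,b,h)\ge|h\cdot N|-G_\eps(a,b)-o(|h|).
\end{equation}

\smallskip
\emph{The case $s=1/2$.} Since $W$ has a positive minimum on $[a,b]$, we have $G_\eps(a,b)\le C(a,b)\,\eps|\log\eps|$. This is $o(\eps^\tau)$ for $\tau\in(0,1)$, so~\eqref{main} gives
$$\liminf_{\eps\to0^+}\eps^{-\tau}M_\eps(a,b,\eps^\tau\theta)\ge|\theta\cdot N|.$$
By~\eqref{split}, \eqref{log} and Fatou's lemma, $\int\varphi\,d\mu\ge4\omega_{n-1}|N|$, which is~\eqref{key}.

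\smallskip
\emph{The case $s>1/2$.} Define the nondecreasing function $g_\eps$ on $(-1,1)$ by
$$g_\eps(0)=0,\qquad g_\eps(b)-g_\eps(a)=\eps^{-1}G_\eps(a,b).$$
The last term of~\eqref{split} is then $\int W\,dg_\eps$. It is bounded, so the $g_\eps$ are uniformly bounded on compact subsets of $(-1,1)$. By Helly's theorem, a subsequence converges pointwise to a nondecreasing function $g$. Then $dg_\eps\to dg$ weakly-$*$ on $(-1,1)$, whence $\liminf\int W\,dg_\eps\ge\int W\,dg$. Moreover, \eqref{main} and $M_\eps\ge0$ give
$$\liminf_{\eps\to0^+}\eps^{-1}M_\eps(a,b,\eps z)\ge\big(|z\cdot N|-(g(b)-g(a))\big)_+ .$$
We substitute $h=\eps z$ in~\eqref{split}, and use Fatou's lemma and~\eqref{kappa}:
\begin{align*}
\int_\Omega\varphi\,d\mu&\ge\kappa|N|^{2s}\int_\Delta\big(g(b)-g(a)\big)^{1-2s}\,da\,db+\int_{(-1,1)}W\,dg\\
&=|N|\,\Phi\big(g/|N|\big)\ge c_\star|N|.\qedhere
\end{align*}
\end{proof}

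\subsection{The estimate from above}

We first compute the mean energy of layers placed along the level sets of a smooth function.

\begin{lemma}\label{mean}
Let $f\in C_c^\infty(\R^n)$, $\eta>0$ and $m:=\sqrt{|\nabla f|^2+\eta^2}$. There are functions $u_{\eps,t}\in X$, $t\in(-1,1)$, such that $u_{\eps,t}(x)\to\sign(f(x)-t)$ as $\eps\to0^+$ whenever $f(x)\ne t$, and
$$\limsup_{\eps\to0^+}\int_{-1}^1\FF_\eps(u_{\eps,t},\Omega)\,dt\le(c_\star+\eta)\int_\Omega m\,dx.$$
\end{lemma}

\begin{proof}
We choose a bounded, right-continuous function $g$ on $(-1,1)$ such that, for some $\delta>0$,
$$g(b)-g(a)\ge\delta(b-a)\quad\text{on }\Delta.$$
If $s=1/2$, we take $g(a):=a$. If $s>1/2$, we also require $\Phi(g)\le c_\star+\eta$. To achieve this, take a right-continuous $g_0$ with $\Phi(g_0)<c_\star+\eta/2$, and let
$$g(a):=\max\{-k,\min\{g_0(a),k\}\}+\delta a.$$
The second term of $\Phi$ increases by at most $\delta\int_{-1}^1W$. By dominated convergence, with majorant $(\delta(b-a))^{1-2s}$, the limit of the first term as $k\to\infty$ is at most its value at $g_0$. So it is enough to take $\delta$ small and then $k$ large.

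Let $\gamma(\tau):=-1+|\{a\in(-1,1):g(a)<\tau\}|$ be the generalized inverse of $g$. Then $\gamma(\tau)=\sign\tau$ for large $|\tau|$, and $\gamma(\tau)>a$ if and only if $\tau>g(a)$. In particular $\int_\R W(\gamma)\,d\tau=\int W\,dg$. Define
$$u_{\eps,t}(x):=\gamma\left(\frac{f(x)-t}{\eps\,m(x)}\right).$$
The pointwise convergence is clear, and a change of variable in $t$ gives
\begin{equation}\label{pot}
\frac1\eps\int_{-1}^1\int_\Omega W(u_{\eps,t})\,dx\,dt\le\int_\Omega m\,dx\int_{(-1,1)}W\,dg.
\end{equation}

For the interaction term, set
$$D_\eps=D_\eps(x,a,b,h):=\int_{-1}^1I_{a,b}\big(u_{\eps,t}(x),u_{\eps,t}(x+h)\big)\,dt\le2.$$
By~\eqref{cake},
\begin{equation}\label{kin}
\lambda_\eps\int_{-1}^1\KK(u_{\eps,t},\Omega)\,dt=\lambda_\eps\int_\Omega\int_\Delta\int_{\R^n}\frac{\big(1+[\,x+h\notin\Omega\,]\big)\,D_\eps}{|h|^{n+2s}}\,dh\,da\,db\,dx.
\end{equation}
Now, $u_{\eps,t}(x)>a$ exactly when $t<T_a(x):=f(x)-\eps\,m(x)g(a)$. Hence
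$$D_\eps\le\big(T_b(x+h)-T_a(x)\big)_++\big(T_b(x)-T_a(x+h)\big)_+.$$
We have $T_a(x)-T_b(x)=\eps\,m(x)(g(b)-g(a))\ge\eps\eta\delta(b-a)$. Also, uniformly in $x$ and $l\in(-1,1)$, the increment $T_l(x+h)-T_l(x)$ is $O(|h|)$ and equals $h\cdot\nabla f(x)+O(|h|^2+\eps|h|)$. Consequently,
\begin{align}
D_\eps&\le\big(|h\cdot\nabla f(x)|-\eps\,m(x)(g(b)-g(a))\big)_++C|h|(|h|+\eps),\label{sharp}\\
D_\eps&\le C\big(|h|-c\,\eps(b-a)\big)_+.\label{rough}
\end{align}
Note that the bracket in~\eqref{kin} vanishes for each fixed $x\in\Omega$ as soon as $h$ is small.

\smallskip
\emph{The case $s=1/2$.} By~\eqref{pot}, the mean potential energy is $O(\lambda_\eps)$. The region $|h|>1$ contributes $O(\lambda_\eps)$ to~\eqref{kin}, because $D_\eps\le2$. So does the region $|h|<\eps$, because there, by~\eqref{rough}, the integral in $h$ is at most $C(1+|\log(b-a)|)$. In the remaining region we write $h=\eps^\tau\theta$ with $\tau\in(0,1)$. The ratio $D_\eps/|h|$ is bounded by~\eqref{rough}, and its upper limit is at most $|\theta\cdot\nabla f(x)|$ by~\eqref{sharp}. By~\eqref{log} and dominated convergence, the upper limit of~\eqref{kin} is at most $c_\star\int_\Omega|\nabla f|$, as required.

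\smallskip
\emph{The case $s>1/2$.} We substitute $h=\eps z$ in~\eqref{kin}. By~\eqref{rough}, the new integrand is at most $C(|z|-c(b-a))_+|z|^{-n-2s}$. The integral in $z$ of this majorant is $C(b-a)^{1-2s}$, which is integrable on $\Omega\times\Delta$. By~\eqref{sharp}, \eqref{kappa} and dominated convergence, the upper limit of~\eqref{kin} is at most
$$\kappa\int_\Omega|\nabla f|^{2s}m^{1-2s}\,dx\int_\Delta\big(g(b)-g(a)\big)^{1-2s}\,da\,db.$$
Since $|\nabla f|\le m$, adding~\eqref{pot} gives the bound $\Phi(g)\int_\Omega m$.
\end{proof}

The next result implies Theorem~\ref{T1}(ii).

\begin{prop}\label{upper}
Let $\Omega$ be Lipschitz and let $u\in X$ satisfy $\FF(u,\Omega)<\infty$. Then there are $w_\eps\in X$ with $\|w_\eps-u\|_{L^1(\R^n)}\to0$ and $\limsup_{\eps\to0^+}\FF_\eps(w_\eps,\Omega)\le\FF(u,\Omega)$.
\end{prop}

\begin{proof}
Fix an integer $k\ge1$. Since $\FF(u,\Omega)=\frac12c_\star|Du|(\Omega)$, by (B) we can choose $f$ and $\eta$ such that
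$$\frac{c_\star+\eta}2\int_\Omega m\,dx+k\|f-u\|_{L^1(\Omega)}<\FF(u,\Omega)+\frac1k.$$
Take $u_{\eps,t}$ from Lemma~\ref{mean}, and redefine it to be $u$ at the points whose distance from $\Omega$ exceeds $r_\eps:=\lambda_\eps^{1/4}$. This changes its energy in $\Omega$ by at most $C\lambda_\eps r_\eps^{-2s}$, which tends to $0$. Since $r_\eps\to0$, $|\partial\Omega|=0$ and $|u|=1$ in $\Omega$,
$$\lim_{\eps\to0^+}\frac12\int_{-1}^1\|u_{\eps,t}-u\|_{L^1(\R^n)}\,dt=\frac12\int_\Omega\int_{-1}^1|\sign(f-t)-u|\,dt\,dx\le\|f-u\|_{L^1(\Omega)}.$$
Therefore there is $\eps_k>0$ such that, for each $\eps\le\eps_k$, some $t\in(-1,1)$ satisfies
$$\FF_\eps(u_{\eps,t},\Omega)+k\|u_{\eps,t}-u\|_{L^1(\R^n)}\le\FF(u,\Omega)+\frac1k.$$
We may assume that $\eps_k$ decreases strictly to $0$, and we call this function $w_\eps$ when $\eps_{k+1}<\eps\le\eps_k$.
\end{proof}

\subsection{Limits of minimizers}

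\begin{prop}\label{mini}
Let $u_\eps$ minimize $\FF_\eps$ in $\Omega$, with $\FF_\eps(u_\eps,\Omega)\le C$ and $u_\eps\to\chi_E-\chi_{\CC E}$ in $L^1(\Omega)$. Let $V\subset\subset U\subset\subset\Omega$ be open sets, with $U$ Lipschitz, and let $G$ be a measurable set with $G\setminus V=E\setminus V$. Then
\begin{equation}\label{compare}
\limsup_{\eps\to0^+}\FF_\eps(u_\eps,V)\le c_\star\Per(G,U).
\end{equation}
\end{prop}

\begin{proof}
We may assume $\Per(G,U)<\infty$. Let $w_\eps$ be given by Proposition~\ref{upper} for $\chi_G-\chi_{\CC G}$ in $U$. We drop the index $\eps$ from $u_\eps$ and $w_\eps$, and set $\psi:=|u-w|\chi_{\CC V}$. Then $\psi\to0$ in $L^1(\Omega)$.

Fix a Lipschitz function $\zeta:\R^n\to[0,1]$ equal to $1$ in $V$ and to $0$ in $\CC U$. For $t\in(0,1/2)$, let
$$\phi_t:=\min\{1,(\zeta-t)_+/\eps\},\qquad v_t:=\phi_t\,w+(1-\phi_t)\,u.$$
Then $\phi_t=1$ in $V$ and $v_t=u$ in $\CC U$. Denote by $\langle\,\cdot\,\rangle$ the mean over $t\in(0,1/2)$. We have $|\widehat\phi_t|\le\min\{1,|\widehat\zeta\,|/\eps\}$ and $\langle|\widehat\phi_t|\rangle\le2|\widehat\zeta\,|$. Hence, for all $y\in\R^n$,
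\begin{equation}\label{cut}
\lambda_\eps\int_{\R^n}\frac{\langle|\widehat\phi_t(x,y)|^2\rangle}{|x-y|^{n+2s}}\,dx\le C\lambda_\eps\int_0^\infty\frac{\min\{r^2/\eps,\,r,\,1\}}{r^{1+2s}}\,dr\le C.
\end{equation}

Given two points, name them so that $\phi_t(x)\ge\phi_t(y)$, and write
$$\widehat v_t=\phi_t(x)\,\widehat w+(1-\phi_t(x))\,\widehat u+\widehat\phi_t\,\big(w(y)-u(y)\big).$$
The second term vanishes if either point is in $V$, and the third vanishes if $y\in V$. By convexity we obtain, for each $\eta>0$,
\begin{equation}\label{pair}
|\widehat v_t|^2\le(1+\eta)\big(|\widehat w|^2+[\,x,y\notin V\,]\,|\widehat u|^2\big)+C_\eta|\widehat\phi_t|^2\big(\psi(x)+\psi(y)\big).
\end{equation}
This inequality is symmetric in $x$ and $y$, so it holds for all pairs. Since $W$ is Lipschitz, we also have
\begin{equation}\label{single}
W(v_t)\le W(w)+\chi_{\CC V}W(u)+C\,[\,0<\phi_t<1\,]\,\psi.
\end{equation}

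We integrate~\eqref{pair} over $Q_U$ and~\eqref{single} over $U$, with the weights that appear in $\FF_\eps$, and take the mean in $t$. By~\eqref{cut}, the last term of~\eqref{pair} contributes at most $C_\eta(\int_\Omega\psi+\lambda_\eps)$. Here $\lambda_\eps$ accounts for the pairs with a point outside $\Omega$, whose distance is at least $\dist(U,\CC\Omega)$. The last term of~\eqref{single} contributes at most $C\int_\Omega\psi$, because $\langle[\,0<\phi_t<1\,]\rangle\le2\eps$ and $\lambda_\eps\eps^{-2s}\le1/\eps$. Thus, by minimality,
$$\FF_\eps(u,U)\le\langle\FF_\eps(v_t,U)\rangle\le(1+\eta)\big(\FF_\eps(w,U)+\FF_\eps(u,U)-\FF_\eps(u,V)\big)+o(1).$$
It follows that $\FF_\eps(u,V)\le\FF_\eps(w,U)+C\eta+o(1)$. We let $\eps\to0^+$ and then $\eta\to0^+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2} for $s\ge1/2$]
Compactness is Proposition~\ref{comp}, and $\Per(E,\Omega)<\infty$ by Proposition~\ref{lower}. Taking $G=E$ in~\eqref{compare} and letting smooth sets $U$ decrease to $\overline V$ gives the energy bound in (ii).

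If $E\triangle G\subset\subset\Omega$, take an open set $V$ with $E\triangle G\subset V\subset\subset\Omega$. Proposition~\ref{lower}, applied in $V$, and~\eqref{compare} give $\Per(E,V)\le\Per(G,\Omega)$. We conclude by letting $V$ increase to $\Omega$.
\end{proof}

Finally, we compare the constants. In~\cite{SV}, the surface tension is defined as
$$\frac1{\omega_{n-1}}\lim_{\eps\to0^+}\FF_\eps\big(u_0(x_n/\eps),B_1\big),$$
where $u_0$ is the one-dimensional minimizer of~\cite{PSV}. The functions $u_0(x_n/\eps)$ are minimizers with locally bounded energy, and they converge to $\sign x_n$. By Theorems~\ref{T1}(i) and~\ref{T2}(ii), the limit of their energies in $B_1$ is $c_\star\omega_{n-1}$. So the two definitions agree.

\begin{thebibliography}{99}

\bibitem{AB1} G. Alberti and G. Bellettini, \emph{A nonlocal anisotropic model for phase transitions. I. The optimal profile problem}, Math. Ann. 310 (1998), 527--560.

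\bibitem{AB2} G. Alberti and G. Bellettini, \emph{A non-local anisotropic model for phase transitions: asymptotic behaviour of rescaled energies}, European J. Appl. Math. 9 (1998), 261--284.

\bibitem{ABS} G. Alberti, G. Bouchitt\'e and P. Seppecher, \emph{Un r\'esultat de perturbations singuli\`eres avec la norme $H^{1/2}$}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 333--338.

\bibitem{BP} A. Braides and M. Picerni, \emph{Higher-order nonlocal gradient theory of phase transitions: the higher-dimensional case}, arXiv:2612.03845 (2026).

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre and O. Savin, \emph{Nonlocal minimal surfaces}, Comm. Pure Appl. Math. 63 (2010), 1111--1144.

\bibitem{C} W. Caldwell, \emph{Non-local phase transitions with singular anisotropic kernels}, ESAIM Control Optim. Calc. Var. 31 (2025), Paper No. 32.

\bibitem{CGL} A. Chambolle, A. Giacomini and L. Lussardi, \emph{Continuous limits of discrete perimeters}, M2AN Math. Model. Numer. Anal. 44 (2010), 207--230.

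\bibitem{DG} E. De Giorgi, \emph{Sulla convergenza di alcune successioni d'integrali del tipo dell'area}, Rend. Mat. (6) 8 (1975), 277--294.

\bibitem{DPV} E. Di Nezza, G. Palatucci and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

\bibitem{G} E. Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{H} T. Heilmann, \emph{$\Gamma$-convergence for nonlocal phase transitions involving the $H^{1/2}$ norm}, arXiv:2507.11054 (2025).

\bibitem{LO} T. Laux and F. Otto, \emph{Convergence of the thresholding scheme for multi-phase mean-curvature flow}, Calc. Var. Partial Differential Equations 55 (2016), Art. 129.

\bibitem{L} L. Lombardini, \emph{Approximation of sets of finite fractional perimeter by smooth sets and comparison of local and global $s$-minimal surfaces}, Interfaces Free Bound. 20 (2018), 261--296.

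\bibitem{MM} L. Modica and S. Mortola, \emph{Un esempio di $\Gamma^-$-convergenza}, Boll. Un. Mat. Ital. B (5) 14 (1977), 285--299.

\bibitem{PSV} G. Palatucci, O. Savin and E. Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. 192 (2013), 673--718.

\bibitem{PV} G. Palatucci and S. Vincini, \emph{Gamma-convergence for one-dimensional nonlocal phase transition energies}, Le Matematiche 75 (2020), 195--220.

\bibitem{SV} O. Savin and E. Valdinoci, \emph{$\Gamma$-convergence for nonlocal phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012), 479--500; arXiv:1007.1725.

\bibitem{SVd} O. Savin and E. Valdinoci, \emph{Density estimates for a variational model driven by the Gagliardo norm}, J. Math. Pures Appl. 101 (2014), 1--26.

\end{thebibliography}

\end{document}
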